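\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\hh}{\mathfrak h}
\newcommand{\mto}{\multimap}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The entropy certified by the Conley index of sampled dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batko, Mischaikow, Mrozek and Przybylski enclose a finite sample of a map in a multivalued map $F$. When the index map of $F$ is Lefschetz-complete, they obtain symbolic dynamics and an entropy bound for all continuous maps near $F$. We make no assumption on the index map and determine exactly how much entropy the cohomological index, taken modulo torsion, certifies. The answer is a growth rate of matrix products, with one formula for continuous maps and another for $C^\infty$ maps. Each formula is a lower bound for all approximations of $F$ in its class, and for every index it is approached by sampled systems with that index. The $C^\infty$ bound fails in every finite differentiability class.
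\end{abstract}
\maketitle

\section{Introduction}

A finite sample never determines the map that produced it. One can still ask which features of the dynamics are shared by all maps compatible with the sample. The method of Batko, Mischaikow, Mrozek and Przybylski \cite{BMMP}, which builds on \cite{MMRS}, addresses this by a Conley index computation whose output is a finite list of integer matrices. In this paper we find the exact amount of topological entropy that these matrices guarantee.

We first recall the setting. Fix a grid of mesh $\delta$ in $\RR^d$ and let $K_\delta(Z)$ be the union of the closed grid cubes that meet $Z$. A \emph{sample} is a map $f_A\colon A\to\RR^d$ on a finite set $A\subset\RR^d$. Its \emph{sunflower enclosure} is
\[
 F(x)=K_\delta\bigl(\conv f_A(K_\delta(x)\cap A)\bigr),\qquad x\in X=K_\delta(A).
\]
For $F\colon X\mto X$ let $a_\varepsilon(F)$ be the set of continuous maps $f\colon X\to X$ whose graphs lie in the open $\varepsilon$-neighborhood of the graph of $F$ in the max-norm.

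By a \emph{cubical model} we mean a triple $(F,N,P)$, where $F\colon X\mto X$ is an upper semicontinuous cubical map with contractible values, $N$ is a cubical isolating neighborhood split into disjoint compact sets $N_1,\dots,N_n$, and $P$ is a cubical weak index pair in $N$ (see Section~\ref{sec:prel}). Let $V$ be $H^*(P;\ZZ)$ modulo torsion, let $p_i$ be the projection onto the summand belonging to $N_i$, and let $I_{F_P}$ be the index map. For a letter $i$ and a word $w=w_1\dots w_k$ in the alphabet $\{1,\dots,n\}$ put
\[
 g_i=p_i\,I_{F_P},\qquad g_w=g_{w_1}\cdots g_{w_k}.
\]
We call $V$, together with $g_1,\dots,g_n$, the \emph{module} of the model.

The main theorems of \cite{BMMP} give symbolic dynamics and positive entropy for every $f\in a_{\delta/2}(F)$, for two H\'enon time series. They are instances of a general result \cite[Theorems 5.13 and 9.1]{BMMP}, which assumes that every product allowed by the transition matrix of the index map has nonzero Lefschetz number. The resulting bound is the entropy of a subshift of finite type.

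A small example shows that an index can certify more than any subshift on the $N_i$ records. Let $n=2$, let $V=\ZZ^2$ be concentrated in degree one with one generator in each piece, and let
\[
 I_{F_P}=\begin{pmatrix}2&2\\-2&-2\end{pmatrix}.
\]
This matrix is nilpotent, so its spectrum says nothing. Counting itineraries gives $\log2$. However, each of the $2^k$ products of length $k$ has norm of order $2^k$, and we shall see that the entropy is at least $\log4$. If the same matrix is placed in degree two, the best bound is $\log 2$ for continuous maps and $\log4$ for $C^\infty$ maps.

In general, let $\cL_k=\cL_k(V)$ be the set of words of length $k$ with $g_w\ne0$. Let $\Sigma_V$ be the set of two-sided sequences all of whose finite subwords $w$ satisfy $g_w\neq0$. By submultiplicativity the limits
\[
 \rho_0(V)=\lim_{k\to\infty}(\#\cL_k)^{1/k},\qquad
 \rho_1(V)=\lim_{k\to\infty}\Bigl(\sum_{|w|=k}\|g_w\|\Bigr)^{1/k}
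\]
exist. Writing $V^q$ for the part of degree $q$, set
\[
 \hh_0(V)=\log\max\{1,\rho_0(V),\rho_1(V^1)\},\qquad
 \hh_\infty(V)=\log\max\{1,\rho_1(V)\}.
\]
A trajectory $(x_j)$ has \emph{itinerary} $s$ if $x_j\in N_{s_j}$ for all $j$. A map on $X$ is of class $C^r$ if it has a $C^r$ extension to a neighborhood of $X$ in $\RR^d$. We write $h$ for topological entropy.

\begin{thm}\label{thm:lower}
Let $(F,N,P)$ be a cubical model with module $V$. Then $a_{\delta/2}(F)\neq\emptyset$, and for every $f\in a_{\delta/2}(F)$:
\begin{itemize}
\item[(i)] $N$ is an isolating neighborhood for $f$;
\item[(ii)] every $s\in\Sigma_V$ is the itinerary of a full trajectory in $N$, and if $g_w$ has nonzero Lefschetz number, then $\dots www\dots$ is the itinerary of a fixed point of $f^{|w|}$;
\item[(iii)] $h(f|\Inv(N,f))\ge\hh_0(V)$;
\item[(iv)] $h(f|\Inv(N,f))\ge\hh_\infty(V)$ if $f$ is of class $C^\infty$.
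\end{itemize}
\end{thm}

Our principal result is the converse. Since an index pair involves a choice, a Conley index is an equivalence class. We use the equivalence of Definition~\ref{def:equiv}, which discards nilpotent parts and is shift equivalence over $\ZZ$ when $n=1$.

\begin{thm}\label{thm:sharp}
Let $V$ be the module of a cubical model, or any module with $V^0=0$. Let $r\in\{0,\infty\}$, $\eta>0$ and $m\ge1$. There is a sample whose sunflower enclosure $F$ belongs to a cubical model $(F,N,P)$ with module equivalent to $V$, and there is a $C^r$ selector $f$ of $F$ extending the sample, such that
\begin{itemize}
\item[(i)] $h(f)\le\hh_r(V)+\eta$;
\item[(ii)] every word of length $m$ in the itinerary of a full trajectory of $f$ in $N$ belongs to $\cL_m(V)$.
\end{itemize}
Consequently
\[
 \inf h(f|\Inv(N,f))=\hh_r(V),
\]
where the infimum runs over all cubical models with module equivalent to $V$ and all $C^r$ maps $f\in a_{\delta/2}(F)$. The itineraries of full trajectories common to all these maps are exactly the elements of $\Sigma_V$.
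\end{thm}

The smoothness assumption in Theorem~\ref{thm:lower}(iv) cannot be lowered to any finite order.

\begin{thm}\label{thm:finite}
For every integer $r\ge1$ there is a $C^r$ self-map of $S^2\times S^5\times S^1$ which has zero entropy and acts on $H_2$ as multiplication by $2$. There is also a cubical model with $\hh_\infty(V)\ge\log2$ in which $F$ is a sunflower enclosure with a $C^r$ selector of zero entropy.
\end{thm}

Let us compare these statements with earlier work. In Theorem~\ref{thm:lower}, the existence of approximations and part (i) are from \cite{BMMP}. For single-valued maps, part (ii) and the bound $\log\rho_0$ go back to Szymczak \cite{Sz95,Sz96} and to Kwapisz \cite{Kw}, who named $\Sigma_V$ a cocyclic subshift. The algorithms of \cite{DFT,DF} extract subshifts of finite type and sofic shifts from the same matrices. Baker \cite{Ba} carried Manning's spectral bound in degree one \cite{Ma} over to the Conley index. Part (iii) dominates the symbolic and the spectral bound, and is strictly better than both in the example above. Its proof adapts Manning's argument, and that of (iv) rests on Yomdin's volume estimate \cite{Yo}.

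We know of no earlier result like Theorem~\ref{thm:sharp}. The classical construction, as in Shub and Sullivan \cite{SS}, realizes an integer matrix $B$ by a horseshoe of entropy $\log\spr|B|$. Here $\spr$ is the spectral radius and $|B|$ is the entrywise absolute value. Cancellation can make $\spr|B|$ much larger than $\spr B$. In related recent work, Wang and Wilkinson \cite{WW} construct Smale diffeomorphisms of minimal entropy in isotopy classes of iterates. We cannot pass to an iterate, and we have $n$ noncommuting matrices. The key step, Theorem~\ref{thm:algebra}, removes almost all cancellation within the equivalence class itself.

The first assertion of Theorem~\ref{thm:finite} says that the entropy conjecture of Shub \cite{Sh} fails for noninvertible $C^r$ maps. The case $r=1$ is due to OpenAI \cite{OA}. The circular clock with a barrier, and the registers which amplify a small precomputed signal, appear in that paper, and we claim no novelty for these devices.

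The scope of the optimality should be kept in mind. It refers to the index modulo torsion, with no restriction on the dimension $d$, and the samples we construct need not lie on one orbit. A particular $F$ may force entropy which its index does not see. For $1\le r<\infty$ the optimal bound lies between $\hh_0$ and $\hh_\infty$, and we do not determine it in general when these differ. They agree when $V=V^1$, as in the two H\'enon examples. The recurrent parts of the graphs of the matrices in \cite[Section 10]{BMMP} have one vertex per piece and consist of two cycles with a common vertex, of lengths $4,6$ and $3,3$ respectively. So $\hh_0=\hh_\infty=\log\lambda$ with $\lambda^6=\lambda^2+1$ and $\lambda^3=2$. Thus the entropies of the two subshifts found there are the best bounds that those indices can give.

Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:approx} transfers the module of $F$ to its approximations, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:algebra} contains the algebraic part of the converse and Section~\ref{sec:real} the geometric part. Section~\ref{sec:finite} treats finite smoothness. The three theorems are deduced in Section~\ref{sec:proofs}.

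\section{Preliminaries}\label{sec:prel}

A \emph{cubical set} is a finite union of grid cubes of any dimensions. A multivalued map on a cubical set $X$ is \emph{cubical} if its values are cubical and it is constant on each open cell. If it is also upper semicontinuous, its graph is a cubical set. Interiors are taken in $X$ unless stated otherwise. A \emph{solution} is a sequence with $x_{j+1}\in F(x_j)$, and $\Inv(N,F)$ is the union of all full, that is two-sided, solutions in $N$. A compact set $N$ is an \emph{isolating neighborhood} if $\Inv(N,F)\subset\Int N$.

Following \cite{BM}, compact sets $P_2\subset P_1\subset N$ form a \emph{weak index pair} if
\begin{itemize}
\item[(a)] $F(P_j)\cap N\subset P_j$ for $j=1,2$;
\item[(b)] $P_1\cap\cl(F(P_1)\setminus P_1)\subset P_2$;
\item[(c)] $\Inv(N,F)\subset\Int(P_1\setminus P_2)$;
\item[(d)] $P_1\setminus P_2\subset\Int N$.
\end{itemize}
Put $T_j=P_j\cup(X\setminus\Int N)$. Then $F(P_j)\subset T_j$ and $T_1\setminus T_2=P_1\setminus P_2$. Let $\pi_1,\pi_2$ be the projections of the graph of $F$ over the pair $P$ to $P$ and $T$, and let $\iota\colon P\to T$ be the inclusion. The \emph{index map} is $I_{F_P}=(\pi_1^*)^{-1}\pi_2^*(\iota^*)^{-1}$. The inverses exist by the Vietoris--Begle theorem and excision.

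By the variational principle \cite{Wa}, entropy does not change on restriction to a compact forward invariant set that carries all invariant probability measures. An example of such a set is the intersection of the images of all iterates. The entropy on the empty set is $0$. A compact metric space is a Euclidean neighborhood retract (ENR) if and only if it is finite-dimensional and locally contractible \cite{Bo}.

\begin{defn}\label{def:equiv}
A \emph{module} is a finitely generated free abelian group $V$, graded by the nonnegative integers, with endomorphisms $g_1,\dots,g_n$ of degree zero. A homomorphism $\alpha\colon V\to V'$ of degree zero with $\alpha g_i=g_i'\alpha$ is an \emph{elementary equivalence} if, for some $m$, all words of length $m$ act as zero on its kernel and cokernel. \emph{Equivalence} is the equivalence relation generated by such maps.
\end{defn}

Clearly $\rho_j(V)=\max_q\rho_j(V^q)$ for $j=0,1$, and integrality gives $\rho_0\le\rho_1$.

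\begin{lem}\label{lem:inv}
Equivalent modules have the same $\Sigma_V$, and the same $\rho_0$ and $\rho_1$ in each degree.
\end{lem}
\begin{proof}
Let $\alpha$ and $m$ be as in the definition. For $|u|=m$ there are real linear maps $b_u,c_u$ of degree zero with $b_u\alpha=g_u$ and $\alpha c_u=g'_u$. Hence $g_{uv}=b_ug'_v\alpha$ and $g'_{vu}=\alpha g_vc_u$ for every word $v$. All the claims follow from these two identities.
\end{proof}

The \emph{block presentation} of $V$ is $V^{[m]}=\bigoplus_{v\in\cL_m}g_vV$. The letter $i$ sends an element $x$ of the summand $v$ to $g_ix$, placed in the summand $iv_1\dots v_{m-1}$. If this word is not in $\cL_m$, then $g_ix=0$.

\begin{lem}\label{lem:block}
The sum map $V^{[m]}\to V$ is an elementary equivalence.
\end{lem}
\begin{proof}
It commutes with the letters, and its image contains $g_wV$ for $|w|=m$. Such a word sends $(x_v)$ to $g_w\sum_vx_v$, placed in the summand $w$, so it annihilates the kernel.
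\end{proof}

\begin{defn}
A \emph{pointed system} is a compact ENR $Y=Y_1\vee\dots\vee Y_n$ with base point $*$ and a continuous pointed map $\varphi\colon Y\to Y$, some iterate of which is constant near $*$.
\end{defn}

Let $\varphi_i$ equal $\varphi$ on $Y_i$ and $*$ elsewhere, and let $\varphi_w=\varphi_{w_k}\circ\dots\circ\varphi_{w_1}$. Thus $\varphi_w(x)=\varphi^k(x)$ if $\varphi^{j-1}(x)\in Y_{w_j}$ for all $j$, and $\varphi_w(x)=*$ otherwise. In particular, the open sets
\[
 O_w=\{x:\varphi_w(x)\ne*\},\qquad |w|=k,
\]
are pairwise disjoint. The \emph{module} of the system is $\tilde H^*(Y;\ZZ)$ modulo torsion with $g_i=\varphi_i^*$, so that $g_w=\varphi_w^*$.

\section{Approximations of cubical maps}\label{sec:approx}

We need a version of \cite[Theorem 5.13]{BMMP} that keeps track of the pieces $N_i$. It has a short direct proof.

\begin{prop}\label{prop:transfer}
Let $(F,N,P)$ be a cubical model with module $V$ and let $f\in a_{\delta/2}(F)$. Then $N$ is an isolating neighborhood for $f$. Moreover, there are compact polyhedra $R_2\subset R_1\subset X$, with $O=R_1\setminus R_2\subset N$, such that
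\[
 Y=R_1/R_2,\qquad Y_i=(O\cap N_i)\cup\{*\},\qquad
 \varphi(x)=\begin{cases}f(x)&\text{if }x,f(x)\in O,\\ *&\text{otherwise}\end{cases}
\]
define a pointed system with module isomorphic to $V$ and with $h(\varphi)=h(f|\Inv(N,f))$.
\end{prop}
\begin{proof}
Rescale so that $\delta=1$. By compactness, the graph of $f$ lies within some distance $\varepsilon<1/2$ of the graph of $F$. Let $c\colon\RR\to\RR$ be continuous, equal to $k$ on $[k-\varepsilon,k+\varepsilon]$ for $k\in\ZZ$, and affine in between. Let it act on each coordinate. For a grid cube $Q$ we have $c(Q)=Q$, and $c^{-1}(Q)$ is the closed $\varepsilon$-neighborhood of $Q$. Since the graph of $F$ is cubical,
\begin{equation}\label{eq:semi}
 c(f(x))\in F(c(x))\qquad(x\in X).
\end{equation}

From now on regard $c$ as a self-map of $X$. It preserves the cubical sets $N_i$ and $X\setminus\Int N$. Put $R=c^{-1}(P)$ and $T'=c^{-1}(T)$. By (d), $O=c^{-1}(P_1\setminus P_2)\subset\Int N$. By \eqref{eq:semi}, $c$ sends full trajectories of $f$ in $N$ to full solutions of $F$ in $N$. So (c) gives $\Inv(N,f)\subset O$, and $N$ is isolating for $f$.

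Again by \eqref{eq:semi}, $f$ maps $R$ into $T'$. As $T_1'\setminus T_2'=O$, we have $T_1'/T_2'=Y$, so $\varphi$ is continuous. (If $R_2=\emptyset$, the base point is isolated.) The linear homotopy from the identity to $c$ preserves each cube and its closed $\varepsilon$-neighborhood. Therefore $c\colon R\to P$ and $c\colon T'\to T$ are homotopy equivalences of pairs, with the inclusions as inverses. The map $x\mapsto(c(x),c(f(x)))$ sends $R$ to the graph of $F$ over $P$. This gives $c^*(\pi_1^*)^{-1}\pi_2^*=f^*c^*$, and hence $c^*I_{F_P}=\varphi^*c^*$. Since $O\cap c^{-1}(N_i)=O\cap N_i$, the isomorphism $c^*$ also respects the projections $p_i$.

Suppose that no iterate of $\varphi$ is constant near $*$. Then there are $x_k\in O$ with $\varphi^k(x_k)\ne*$ which accumulate at some $x\in R_2$. All the points $f^j(x)$, $j\geq0$, lie in $R_1$. By \eqref{eq:semi} and (a), they lie in $R_2$. The $\omega$-limit set of $x$ contains a full trajectory, and $c$ maps it to a full solution in $P_2$. This contradicts (c).

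It follows that the set $S^+$ of points never mapped to $*$ is a compact subset of $O$. All invariant measures of $\varphi$ are carried by $S^+\cup\{*\}$. Finally, $\varphi=f$ on $S^+$ and $\bigcap_kf^k(S^+)=\Inv(N,f)$, which proves the equality of entropies.
\end{proof}

\section{Determining entropy via the index map}\label{sec:lower}

Throughout this section $(Y,\varphi)$ is a pointed system with module $V$, and $\varphi^m$ is constant near $*$. Fix a metric on $Y$ and put $d_k(x,y)=\max_{0\le j\le k}\dist(\varphi^jx,\varphi^jy)$. Let $\cov(k,\varepsilon)$ be the least number of open sets of $d_k$-diameter less than $\varepsilon$ that cover $Y$. Its exponential growth rate in $k$ is at most $h(\varphi)$.

\begin{lem}\label{lem:close}
For each $\varepsilon>0$ there are $\varepsilon'>0$ and an open set $U\ni*$ with $\varphi^m(U)=\{*\}$ such that:
\begin{itemize}
\item[(i)] two points at distance less than $\varepsilon'$ lie both in $U$ or both in one $Y_i\setminus\{*\}$;
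\item[(ii)] $d_k(x,y)<\varepsilon'$ implies $\dist(\varphi_wx,\varphi_wy)<\varepsilon$ for all $|w|\le k$.
\end{itemize}
\end{lem}
\begin{proof}
Choose $U$ so small that $\varphi^m(U)=\{*\}$ and all $\varphi^j(U)$, $j\ge0$, lie in the open $\varepsilon/2$-ball about $*$. By compactness of the sets $Y_i\setminus U$, (i) holds for some $\varepsilon'\le\varepsilon$. In (ii), if $\varphi^jx,\varphi^jy\in U$ for some $j<|w|$, then $\varphi_wx$ and $\varphi_wy$ both lie in that ball. Otherwise $x$ and $y$ visit the same pieces before time $|w|$, and $(\varphi_wx,\varphi_wy)$ equals $(\varphi^{|w|}x,\varphi^{|w|}y)$ or $(*,*)$.
\end{proof}

The next proposition is essentially known \cite{Sz95,Sz96,Kw}. We include the proof for completeness.

\begin{prop}\label{prop:words}
Every $s\in\Sigma_V$ is the itinerary of a full trajectory in $Y\setminus\{*\}$. If $g_w$ has nonzero Lefschetz number, then $\varphi_w$ has a fixed point other than $*$. Moreover, $e^{h(\varphi)}\ge\rho_0(V)$.
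\end{prop}
\begin{proof}
Take $U$ and $\varepsilon'$ from Lemma~\ref{lem:close}. For $w\in\cL_{k+m}$ the map $\varphi_w$ is not constant, so there is $x_w\in O_w$. Then $\varphi^jx_w$ lies in the compact set $Y_{w_{j+1}}\setminus U$ for $j<k$. A diagonal argument gives the first claim. If $w$ and $w'$ differ in their first $k$ letters, then $d_k(x_w,x_{w'})\ge\varepsilon'$. Hence $\#\cL_{k+m}\le n^m\cov(k,\varepsilon')$, which gives the last claim.

Since $\varphi_w^m$ is constant near $*$, there is an open $U'\ni*$ with $\varphi_w(\cl U')\subset U'$ on which an iterate of $\varphi_w$ is constant. The fixed point index at $*$ equals the generalized Lefschetz number of $\varphi_w|U'$ \cite{Gr}, which is $1$. The Lefschetz number of $\varphi_w$ is $1$ plus that of $g_w$. This proves the second claim.
\end{proof}

\begin{prop}\label{prop:one}
We have $e^{h(\varphi)}\ge\rho_1(V^1)$.
\end{prop}
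\begin{proof}
Let $\theta\colon Y\to\RR^\nu/\ZZ^\nu$ represent a basis $\xi_1,\dots,\xi_\nu$ of $H^1(Y;\ZZ)$. Then
\[
 \theta\circ\varphi_i=M_i\theta+\beta_i\pmod{\ZZ^\nu}
\]
for integer matrices $M_i$ and continuous maps $\beta_i\colon Y\to\RR^\nu$. Choose $\kappa>0$ with $(\|M_i\|+2)\kappa<1$ for all $i$. Choose $\varepsilon$ so that $\theta$ and all $\beta_i$ change by less than $\kappa$ between points at distance less than $\varepsilon$. Take $\varepsilon'$ from Lemma~\ref{lem:close}.

Let $\gamma\colon[0,1]\to Y$ be a path for which a lift of $\theta\gamma$ has diameter less than $\kappa$. Let $\Delta_w(s,t)\in\RR^\nu$ be the increment from $s$ to $t$ of a lift of $\theta\varphi_w\gamma$. Suppose that $d_k(\gamma(s),\gamma(t))<\varepsilon'$. We claim that $|\Delta_w(s,t)|<\kappa$ for $|w|\le k$. This holds for the empty word. If it holds for $w$ and $|w|<k$, then
\[
 \Delta_{wi}(s,t)=M_i\Delta_w(s,t)+\beta_i(\varphi_w\gamma(t))-\beta_i(\varphi_w\gamma(s))
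\]
has norm less than $(\|M_i\|+1)\kappa$. By Lemma~\ref{lem:close}(ii), it is also at distance less than $\kappa$ from an integer vector. That vector must be zero, which proves the claim.

If neither $\gamma(s)$ nor $\gamma(t)$ lies in $O_w$, then $\Delta_w(s,t)$ is an integer vector and so vanishes. At most two words of length $k$ remain, and therefore
\[
 \sum_{|w|=k}|\Delta_w(s,t)|\le1 .
\]
Pull back by $\gamma$ a cover that realizes $\cov(k,\varepsilon')$. Since $[0,1]$ is connected, $0$ and $1$ are joined by a chain of distinct members of this cover in which consecutive members intersect. Choose a point in each intersection and add the increments. This gives
\[
 \sum_{|w|=k}|\Delta_w(0,1)|\le\cov(k,\varepsilon').
\]
Every loop $\ell$ is a finite concatenation of paths such as $\gamma$, and the increment of $\theta\varphi_w$ along $\ell$ is $(\langle g_w\xi_a,\ell\rangle)_a$. Finitely many loops generate $H_1(Y)$. Hence $\sum_{|w|=k}\|g_w|V^1\|\le C\cov(k,\varepsilon')$ with $C$ independent of $k$.
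\end{proof}

For smooth maps we use Yomdin's estimate \cite{Yo,Gro} in the following form. \emph{Let $f$ be a $C^\infty$ self-map of a compact Riemannian manifold, $\sigma$ a $C^\infty$ singular $q$-simplex, and $\eta>0$. There are $\varepsilon,C>0$ such that, for all $k$ and all Borel sets $B$ for which $B,f(B),\dots,f^k(B)$ have diameter at most $\varepsilon$, the $q$-volume of $f^k\circ\sigma|\sigma^{-1}(B)$, counted with multiplicity, is at most $Ce^{\eta k}$.}

\begin{prop}\label{prop:smooth}
If the map $f$ in Proposition~\ref{prop:transfer} is of class $C^\infty$, then $e^{h(\varphi)}\ge\rho_1(V)$.
\end{prop}
\begin{proof}
Extend $f$ to a smooth compactly supported map of $\RR^d$, and thus to a smooth self-map of $S^d$. Let $\xi\in H^q(R_1,R_2;\RR)$ and let $z$ be a simplicial relative $q$-cycle. By the de Rham theorem, applied to neighborhoods of the polyhedra, $\xi$ is represented by a closed form $\omega$ which is defined near $R_1$ and vanishes near $R_2$. The set $K=R_1\cap\operatorname{supp}\omega$ is a compact subset of $O$. The form defines a class in $H^q(O,O\setminus K;\RR)=H^q(Y,Y\setminus K;\RR)$ that restricts to $\xi$.

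Let $|w|=k$. The set $\varphi_w^{-1}(K)$ is a compact subset of $O_w$, and $\varphi_w=f^k$ on $O_w$. Subdivide $z$ until each simplex that meets $\varphi_w^{-1}(K)$ lies in $O_w$. The other simplices are mapped into $Y\setminus K$, so
\[
 \langle g_w\xi,z\rangle=\int_{z\cap O_w}(f^k)^*\omega .
\]
The sets $O_w$ are disjoint. Hence $\sum_{|w|=k}|\langle g_w\xi,z\rangle|$ is at most a constant times the volume of $f^k$ on the part of $z$ in $\bigcup_{|w|=k}O_w$.

Fix $\eta>0$ and take $\varepsilon$ from Yomdin's estimate for the original simplices of $z$. For $x\in O_w$ and $j\le k-m$, the point $\varphi^jx$ lies in a fixed compact subset of $O$. There the metric of $Y$ is uniformly equivalent to the ambient one. The maps $f,\dots,f^m$ are uniformly continuous. So there is $\varepsilon'>0$, independent of $k\geq m$, such that the estimate applies to every Borel subset of $\bigcup O_w$ of $d_k$-diameter less than $\varepsilon'$. We obtain
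\[
 \sum_{|w|=k}|\langle g_w\xi,z\rangle|\le C'e^{\eta k}\cov(k,\varepsilon').
\]
Let $\xi$ and $z$ run through bases, take growth rates, and let $\eta\to0$.
\end{proof}

\section{Index maps with little cancellation}\label{sec:algebra}

In this section modules are concentrated in one degree. A \emph{labelled matrix} is a square integer matrix $B$ with a label in $\{1,\dots,n\}$ attached to each index. It defines a module by $g_i=p_iB$, where $p_i$ projects onto the coordinates labelled $i$. Its graph has an edge $a\to b$ when $B_{ab}\ne0$. We call $B$ \emph{$m$-subordinate} to $V$ if the labels of any $m$ consecutive vertices of a two-sided infinite path form a word in $\cL_m(V)$.

\begin{thm}\label{thm:algebra}
Let $\lambda>\max\{1,\rho_1(V)\}$ and $m\ge1$. Then $V$ is equivalent to the module of a labelled matrix $B$ which is $m$-subordinate to $V$ and satisfies $\spr|B|\le\lambda$.
\end{thm}

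The proof follows two lemmas. The plan of factoring a power series, truncating the factors and assembling them into a polynomial matrix is inspired by the work of Kim, Ormes and Roush on spectra of nonnegative integer matrices \cite{KOR}. Rounding a series by multiplying it with a unit is a device familiar from arithmetic power series \cite{Ha}.

Let $\mathcal R=\ZZ\langle t_1,\dots,t_n\rangle$ be the ring of noncommutative polynomials and $\hat{\mathcal R}$ the ring of formal series. Put $t_w=t_{w_1}\cdots t_{w_k}$. Call two square matrices over $\mathcal R$ \emph{stably associated} if they become equal after adding identity blocks and multiplying on both sides by matrices invertible over $\mathcal R$.

\begin{lem}\label{lem:assoc}
Let modules $V,V'$ be given by integer matrices $A_i,A'_i$. If $I-\sum A_it_i$ and $I-\sum A_i't_i$ are stably associated, then $V$ and $V'$ are equivalent.
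\end{lem}
\begin{proof}
The left $\mathcal R$-module $\mathcal D=\hat{\mathcal R}/\mathcal R$ is torsion-free as a group. Let $\partial_i$ send $t_wt_i$ to $t_w$ and all other monomials to zero. For a polynomial $p$ and a series $\xi$, the difference $\partial_i(p\xi)-p\,\partial_i\xi$ is a polynomial. So $\partial_i$ acts $\mathcal R$-linearly on $\mathcal D$. For a $\nu\times\nu$ matrix $M$ let $\mathcal K(M)$ be its kernel on $\mathcal D^\nu$. Stably associated matrices have kernels which are isomorphic as groups with operators $\partial_i$.

Let $M=I-\sum A_it_i$, so that $M^{-1}=\sum_wA_wt_w$ over $\hat{\mathcal R}$. The elements of $\mathcal K(M)$ are the classes of $M^{-1}p$ with $p\in\mathcal R^\nu$, and
\[
 \partial_i(M^{-1}p)=M^{-1}\bigl(\partial_ip+A_ip(0)\bigr).
\]
Thus $\alpha(v)=M^{-1}v$ defines a map $V\to\mathcal K(M)$ with $\partial_i\alpha=\alpha A_i$. The same formula shows that each element of $\mathcal K(M)$ is sent into $\alpha V$ by all sufficiently long products of the $\partial_i$. The kernel of $\alpha$ consists of the vectors annihilated by all sufficiently long words.

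Define $\alpha'$ in the same way and identify the two groups $\mathcal K$. All groups in
\[
 V\longrightarrow\alpha V\longrightarrow\alpha V+\alpha'V'\longleftarrow\alpha'V'\longleftarrow V'
\]
are finitely generated and free. By the preceding remarks each arrow is an elementary equivalence.
\end{proof}

Let $V$, $\lambda$ and $m$ be as in the theorem. Since $\rho_0(V)<\lambda$, we may increase $m$ so that $\#\cL_m<\lambda^m$. If $V^{[m]}=0$, take $B=(0)$. Otherwise choose a basis in each summand of $V^{[m]}$, and let $A_1,\dots,A_n$ be the resulting $\nu\times\nu$ matrices.

Draw an edge $a\to b$ labelled $i$ when $(A_i)_{ab}\ne0$. Call a monomial $E_{ab}t_w$, where $E_{ab}$ is a matrix unit, \emph{admissible} if some path from $a$ to $b$ has label $w$. Empty paths are allowed. The label of a path of length $m$ is the name of the summand containing its first vertex, so it lies in $\cL_m$. Hence there are at most $\nu^2n^m(\#\cL_m)^{k/m}$ admissible monomials of degree $k$, and
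\begin{equation}\label{eq:sum}
 \sum_{E_{ab}t_w\text{ admissible}}\lambda^{-|w|}<\infty .
\end{equation}
A product of admissible monomials is admissible or zero. So the real series $\sum x_{abw}E_{ab}t_w$ in admissible monomials for which the norm
\[
 \max_a\sum_{b,w}|x_{abw}|\lambda^{-|w|}
\]
is finite form a unital Banach algebra $\cB$. Let $\cB_l$ be the ideal of series with no terms of degree less than $l$. The element $M=I-\sum A_it_i$ is invertible in $\cB$, because $\rho_1(V^{[m]})=\rho_1(V)<\lambda$.

\begin{lem}\label{lem:factor}
There are $C_1',\dots,C_s'\in\cB_1$, with integer coefficients and of norm less than $1$, such that $M=(I-C'_1)\cdots(I-C'_s)$.
\end{lem}
\begin{proof}
By \eqref{eq:sum} there is $l\ge1$ such that every series in admissible monomials of degree at least $l$, with coefficients in $[-1/2,1/2]$, has norm at most $1/10$.

We first remove the terms of low degree. The elements $I\pm E_{ab}t_w$, with an admissible monomial of positive degree, are factors of the required kind and are invertible in $\cB$. Suppose that $\Pi$ is a product of them and $\Pi^{-1}M\in I+D+\cB_{k+1}$, with $D$ homogeneous of degree $k\geq1$. Write the integral element $D$ as a sum of signed monomials, and multiply $\Pi$ on the right by the corresponding factors. This removes $D$. After finitely many steps, $M'=\Pi^{-1}M$ is an integral invertible element of $I+\cB_l$.

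Next we round. For every $H\in I+\cB_l$ there is $e\in\cB_l$ with $\|e\|\le1/10$ such that $H(I+e)$ is integral. Indeed, the part of degree $k\geq l$ of $H(I+e)$ is the part of degree $k$ of $e$ plus admissible terms determined by the lower parts of $e$. So the coefficients of $e$ can be chosen successively in $[-1/2,1/2]$. If $H$ is integral, take $e=0$.

For $x\in[0,1]$ let $H(x)$ arise from $M'$ by the substitution $t_i\mapsto xt_i$. This is a continuous path of invertible elements of $I+\cB_l$ from $I$ to $M'$. Choose $0=x_0<\dots<x_p=1$ with $\|H(x_{j-1})^{-1}H(x_j)-I\|\le1/10$. Round each $H(x_j)$ to $Z_j=H(x_j)(I+e_j)$. Then $Z_0=I$, $Z_p=M'$, and each $Z_j$ is invertible in $\cB$. Its inverse is integral, being the formal inverse of an integral series with constant term $I$. Finally,
\[
 \|Z_{j-1}^{-1}Z_j-I\|\le\tfrac{10}{9}\bigl(\tfrac{11}{10}\bigr)^2-1<1,
 \qquad M=\Pi\,(Z_0^{-1}Z_1)\cdots(Z_{p-1}^{-1}Z_p).\qedhere
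\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Take the factorization of Lemma~\ref{lem:factor}. Adding a trivial factor, we may assume $s\ge2$. Let $\vartheta=\max\|C_j'\|<1$, and choose $\kappa>1$ with $\vartheta'=\vartheta\kappa/(\kappa-1)<1$. Truncate each $C'_j$ to a polynomial $C_j$, and put
\[
 Q_j=I-C_j,\qquad U=Q_1\cdots Q_s-M .
\]
Then $\|C_j\|\le\vartheta$, and $U$ is an integral polynomial in $\cB_1$. Truncating at a high enough degree, we get $\|U\|\kappa^s\le1-\vartheta'$. Consider
\[
 \mathcal M=\begin{pmatrix}
 Q_1&&&-U\\ -I&Q_2&&\\ &\ddots&\ddots&\\ &&-I&Q_s
 \end{pmatrix}.
\]
Elimination with the blocks $-I$ as pivots shows that $\mathcal M$ is stably associated with $Q_1\cdots Q_s-U=M$. Now replace the $j$th block row by the sum of the first $j$ block rows, for every $j$. The result is $I-\mathcal C$, where the $j$th block row of $\mathcal C$ is
\[
 (C_1,\dots,C_j,0,\dots,0)+(0,\dots,0,U).
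\]
In particular $\mathcal C$ has no constant term. Let $\mathcal C^+$ be the real matrix obtained by replacing each term $c\,t_w$ of $\mathcal C$ by $|c|\lambda^{-|w|}$. Let $x$ be the vector whose entries in block $j$ equal $\kappa^j$. Then $\mathcal C^+x\le x$, because
\[
 \vartheta\sum_{i\le j}\kappa^i+\|U\|\kappa^s\le\vartheta'\kappa^j+1-\vartheta'\le\kappa^j .
\]

We linearize by Higman's trick. For each nonzero term $c\,t_w$ in the entry $(a,b)$ of $\mathcal C$, draw a path from $a$ to $b$ through $|w|-1$ new vertices. Give its edges the labels $w_1,w_2,\dots$ and the weights $c,1,\dots,1$. Let $D_i$ be the weighted adjacency matrix of the edges labelled $i$. The block of $I-\sum D_it_i$ on the new vertices is unitriangular, and its Schur complement is $I-\mathcal C$. By Lemmas~\ref{lem:assoc} and~\ref{lem:block}, the module $(D_i)$ is equivalent to $V$. Extend $x$ by giving the value $\lambda^{-j}x_b$ to a new vertex that lies $j$ steps before the end $b$ of its path. Then $\sum_i|D_i|x\le\lambda x$, and so $\spr\sum_i|D_i|\le\lambda$.

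Finally, let $B$ have indices $(i,a)$, labelled by $i$, and entries $B_{(i,a),(i',b)}=(D_i)_{ab}$. The map $(v_1,\dots,v_n)\mapsto\sum v_i$ is onto, intertwines $p_iB$ with $D_i$, and has kernel annihilated by $B$. So it is an elementary equivalence. The matrix $|B|$ is the product of the column $(|D_i|)_i$ and the row $(I,\dots,I)$, so $\spr|B|=\spr\sum|D_i|\le\lambda$. Each block of $\mathcal C$ involves only admissible monomials. Hence the label sequence of a two-sided path of $B$ is that of a path in the graph of $(A_i)$, and $B$ is $m$-subordinate to $V$.
\end{proof}

\section{Realization of an index by sampled dynamics}\label{sec:real}

We begin with the classical horseshoe construction.

\begin{prop}\label{prop:horse}
Let $B^0,\dots,B^p$ be labelled matrices, where $B^0$ is a $0$--$1$ matrix with at most one $1$ in each row. There is a pointed system $(Y,\varphi)$ in some $\RR^d$, with $*=0$, such that:
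\begin{itemize}
\item[(i)] its module is given by $B^q$ in degree $q$;
\item[(ii)] $h(\varphi)=\log\max\{1,\spr|B^1|,\dots,\spr|B^p|\}$, and the itinerary of each trajectory avoiding $*$ is the label sequence of a path of some $B^q$;
\item[(iii)] $\varphi$ extends to a $C^\infty$ map from a neighborhood of $Y$ into $Y$ that vanishes near $0$.
\end{itemize}
\end{prop}
\begin{proof}
For each index $a$ of $B^q$ take a round $q$-sphere $S_a$ through $0$. Place these spheres in mutually orthogonal subspaces. Let $Y_i$ be the union of $\{0\}$ and the spheres labelled $i$. For $q=0$, send the nonzero point of $S_a$ to that of $S_b$ if $B^0_{ab}=1$, and to $0$ if the row vanishes.

For $q\ge1$ identify $S_a\setminus\{0\}$ with $\RR^q$ stereographically. In its open unit ball choose disjoint closed balls, $|B^q_{ab}|$ of them for each $b$. Map a ball assigned to $b$ smoothly onto $S_b$, with degree equal to the sign of $B^q_{ab}$, as follows. The concentric ball of half the radius goes by a similarity onto the closed unit ball. The remainder goes outside the unit ball, and a neighborhood of the boundary goes to $*$. Off the chosen balls put $\varphi=*$.

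This gives (i). A point that never reaches $*$ stays in the half-balls, where $\varphi$ expands distances by a factor greater than $2$. On such points $\varphi$ is therefore conjugate to the one-sided edge shift of $|B^q|$, which gives (ii). For (iii), compose $\varphi$ with the nearest point projection away from $0$ and use the constant map near $0$.
\end{proof}

For continuous maps, the size of the matrices costs nothing in degrees two and higher. The prototype is the well-known sphere map $z\mapsto2z^2/|z|$, of degree two and zero entropy (cf.\ \cite{Sh}). We need a version with a whole subshift of singular points.

\begin{prop}\label{prop:tree}
Let $V^0=V^1=0$ and $m\ge1$. There is a pointed system with module $V^{[m]}$ such that $\varphi$ is constant near $*$. On the set of points that never reach $*$, the itinerary map conjugates $\varphi$ to the shift on the one-sided sequences whose subwords of length $m$ all lie in $\cL_m$. In particular, $h(\varphi)\le\frac1m\log\max\{1,\#\cL_m\}$.
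\end{prop}
\begin{proof}
For $u,v\in\cL_m$ write $u\to v$ if $u_2\dots u_m=v_1\dots v_{m-1}$. In this case $g_{u_1}$ maps $g_vV$ into $g_uV$. Let $L_u$ be a wedge of spheres with $\tilde H^{q-1}(L_u)=g_uV^q$ for all $q$. These spheres have positive dimension. So there is a pointed cellular map
\[
 b_u\colon L_u\longrightarrow\bigvee_{u\to v}L_v
\]
which induces $(x_v)\mapsto g_{u_1}\sum x_v$ in cohomology. An empty wedge is a point.

For each finite path $\pi$ in the graph just defined, ending at $u$, let $C_\pi$ be a copy of the unreduced mapping cylinder of $b_u$. Its top is $L_u$ and its bottom is $\bigvee_{u\to v}L_v$. Glue the top of $C_{\pi v}$ to the summand $L_v$ of the bottom of $C_\pi$. This gives a locally finite cell complex. Add one point for each infinite path, and let $T_\pi$ consist of all cylinders and infinite paths that extend $\pi$, including $C_\pi$. As basic neighborhoods of an infinite path take the sets $T_\pi$ for its initial segments $\pi$. This is the end compactification, so it is compact and metrizable. It is finite-dimensional by the countable sum theorem, since the cylinders have bounded dimension and the ends form a closed set of dimension at most zero. If $\pi$ ends at $u$, then $T_\pi$ is a copy of $T_u$. By K\"onig's lemma, the diameter of $T_\pi$ tends to zero uniformly as the length of $\pi$ grows.

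We claim that $T_u$ is contractible. Each cylinder strongly deformation retracts onto the union of its bottom and the segment over the base point. Perform these deformations successively, treating all paths of length $k$ during the time interval $[1-2^{-k},1-2^{-k-1}]$. At the start of this interval each point has arrived either on a segment, where it stays, or in some $T_\pi$ with $\pi$ of length $k$, which it does not leave afterwards. So the homotopy extends continuously to time $1$. It ends in the closure of the union of the segments. This is a locally finite tree compactified by its ends, hence contractible. The claim follows.

In particular the ends have arbitrarily small contractible neighborhoods. All other points of
\[
 Y=\bigvee_{u\in\cL_m}T_u/L_u
\]
have neighborhoods in finite cell complexes, so $Y$ is an ENR. Let $Y_i$ be the wedge of the terms with $u_1=i$. Define $\varphi$ to send each first cylinder $C_u$ to $*$, and each $T_{(u,v)}\cong T_v$ onto $T_v/L_v$ by the quotient map. This map is continuous and constant near $*$. The points that never reach $*$ are the infinite paths, and $\varphi$ shifts them.

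Contractibility gives $\tilde H^q(T_u/L_u)=\tilde H^{q-1}(L_u)=g_uV^q$. For $u\to v$, the component $T_u/L_u\to T_v/L_v$ of $\varphi$ is induced by a map of pairs $(T_u,L_u)\to(T_v,L_v)$. This map retracts $C_u$ onto its bottom and collapses every $T_{(u,v')}$ with $v'\ne v$ to the wedge point. On $L_u$ it is the $v$-component of $b_u$. By naturality it induces $g_{u_1}\colon g_vV\to g_uV$. Hence the module is $V^{[m]}$.
\end{proof}

It remains to pass from pointed systems to samples.

\begin{lem}\label{lem:sample}
Let $X\subset\RR^d$ be a finite union of $d$-dimensional $\delta_0$-cubes, and let $f$ map $X$ continuously into its interior in $\RR^d$. For every sufficiently small $\delta$ dividing $\delta_0$ there is a finite set $A$ with $K_\delta(A)=X$ such that the sunflower enclosure $F$ of $f|A$ maps $X$ into $X$, has contractible values, and has $f$ as a selector.
\end{lem}
\begin{proof}
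For each $d$-dimensional $\delta$-cube $Q\subset X$ and each cube $Q'$ that meets $f(\mathring Q)$, where $\mathring Q$ is the open cube, put into $A$ one point of $\mathring Q\cap f^{-1}(Q')$. Then $K_\delta(A)=X$. For $x\in Q$ the closed set $F(x)$ contains $f(\mathring Q)$, and hence $f(x)$. By uniform continuity, $F(X)\subset X$ when $\delta$ is small.

Each value has the form $K_\delta(C)$ with $C$ a nonempty convex polytope. Let $\Gamma$ be the compact polyhedron of pairs $(x,y)$ such that $x\in C$ and $x,y$ lie in a common cube. Its projections onto $C$ and $K_\delta(C)$ have the convex fibers $K_\delta(x)$ and $C\cap K_\delta(y)$. A surjection of compact polyhedra with contractible, locally contractible fibers is a homotopy equivalence \cite{Sm}. So $K_\delta(C)$ is contractible.
\end{proof}

Recall that sunflower enclosures are upper semicontinuous and cubical \cite[Proposition 1.1]{BMMP}.

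\begin{prop}\label{prop:data}
Let $(Y,\varphi)$ be a pointed system in $\RR^d$ with $*=0$. Let $f$ be a continuous extension of $\varphi$ which maps a neighborhood of $Y$ into $Y$ and vanishes near $0$. Then there is a cubical model $(F,N,P)$, with module equivalent to that of $(Y,\varphi)$, such that $F\colon X\mto X$ is the sunflower enclosure of a finite restriction of $f$, and $f|X$ is a selector of $F$. Moreover $h(f|X)=h(\varphi)$, and every full trajectory in $N$ is a trajectory of $\varphi$ in $Y\setminus\{*\}$ with the same itinerary.
\end{prop}
\begin{proof}
Choose $a>0$ with $f(x)=0$ for $|x|\le3a$. For a small $\delta_0<a$ dividing $a$ put
\[
 X=K_{\delta_0}(Y),\qquad N=P_1=\{x\in X:|x|\ge a\},\qquad P_2=\{x\in N:|x|\le2a\}.
\]
Let $N_i$ be the set of points of $N$ at distance at most $\delta_0$ from $Y_i$. These sets cover $N$, and they are disjoint when $\delta_0$ is small. Take $F$ from Lemma~\ref{lem:sample}. For $x\in P_2$ the value $F(x)=K_\delta(0)$ misses $N$. Also $P_1\setminus P_2$ is open in $X$. Conditions (a)--(d) and the isolation property follow at once.

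Since $f$ is a selector, the module of this model is that of the map $\varphi'$ induced by $f$ on
\[
 Y'=P_1/P_2=X/\{x\in X:|x|\le2a\}.
\]
Let $\alpha\colon Y\to Y'$ be induced by the inclusion. Let $\beta_i\colon Y'\to Y$ equal $f$ on $N_i$ and $*$ elsewhere. Then $\beta_i\alpha=\varphi_i$ and $\alpha\beta_i=\varphi_i'$. So $\alpha^*$ commutes with the letters, and each letter annihilates its kernel and cokernel. The last assertions hold because $f(X)\subset Y$.
\end{proof}

\section{Maps of finite smoothness}\label{sec:finite}

Fix an integer $r\ge1$. Write the points of $S^2=\CC\cup\{\infty\}$ as $z=e^\tau\theta$, with $\tau\in[-\infty,\infty]$ and $|\theta|=1$. Give $S^2$ the round metric of diameter $\pi$. For $\mu\in[0,1]$ put
\[
 q_\mu(z)=e^{(2-\mu)\tau+\mu}\theta^2 .
\]
Then $q_0(z)=z^2$, while every orbit of $q_1$ other than the fixed point $0$ tends to $\infty$. The map $q_1$ is not smooth. We first construct a factor of it that extends to a smooth map.

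Let $D=6^r$ and $W=\RR\times\CC^2$. Let $\chi\colon\RR\to[0,1]$ be smooth and positive exactly on $(0,3/2)$. Define $\psi=(a,u_0,u_1)\colon S^2\to W$ by
\[
 a=\frac{D^\tau}{1+D^\tau},\qquad
 u_j=D^\tau\sum_{\substack{k\ge0\\ k\equiv j\ (\mathrm{mod}\ 2)}}\chi(\tau+k)\,\theta^{2^k},
\]
with $\psi(0)=0$ and $\psi(\infty)=(1,0,0)$. Each sum has at most one nonzero term. Put $K_0=\psi(S^2)$.

\begin{lem}\label{lem:signal}
\begin{itemize}
\item[(i)] The maps $\psi$ and $(\mu,z)\mapsto\psi(q_\mu z)$ are of class $C^r$.
\item[(ii)] There is a bounded $C^\infty$ map $L\colon W\to W$ with $L\psi=\psi q_1$.
\item[(iii)] There are a $C^\infty$ map $p$ from a neighborhood of $K_0$ to $S^2$ and a $C^\infty$ diffeomorphism $b$ of $S^2$ such that $\dist(b,p\psi)\le1$, and $q_0p$ is homotopic to $pL$ on $K_0$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Only the poles need attention. As $\tau\to-\infty$, only indices $k\le3/2-\tau$ contribute. So the derivatives of $\psi$ of order at most $r$ in the variables $(\tau,\arg\theta)$ are $O((D2^{-r})^\tau)$. The map $q_\mu$ replaces $\tau\le0$ by a number at most $\tau+1$, and differentiation in $\mu$ costs a factor $O(|\tau|^r)$. Passing to Cartesian coordinates costs $O(e^{-r\tau})$. Since $D>(2e)^r$, all these derivatives tend to zero, uniformly in $\mu$. Near $\infty$ we have $u_0=u_1=0$, and $1-a$ and its $\tau$-derivatives are $O(D^{-\tau})$. The same argument applies in the coordinate $1/z$.

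(ii) Let $\kappa(a)$ be smooth, equal to $1$ for the values of $a$ with $\tau\le-1/2$, and equal to $0$ for those with $\tau\ge0$. Shifting the summation index shows that $u_0(q_1z)=Du_1(z)$, and that $u_1(q_1z)$ is $Du_0(z)$ with the term $k=0$ omitted. That term vanishes for $\tau\le0$, and all other terms vanish for $\tau\ge-1/2$. So near $K_0$ we may take
\[
 L(a,u_0,u_1)=\Bigl(\frac{Da}{1+(D-1)a},\,Du_1,\,D\kappa(a)u_0\Bigr),
\]
and extend by a cutoff.

(iii) The value $\psi(z)$ determines $\tau$. It determines $\theta$ when $0<\tau<3/2$, and $\theta^2$ when $-1<\tau<3/2$. Let $\gamma$ be a continuous nondecreasing self-map of $[-\infty,\infty]$, equal to $-\infty$ for $\tau\le0$ and to $\infty$ for $\tau\ge1$. Put $c(z)=e^{\gamma(\tau)}\theta$. Both $c$ and the homotopy $e^{(2-\mu)\gamma(\tau+\mu)}\theta^2$ from $q_0c$ to $cq_1$ are constant on the fibers of the quotient map $\psi$. Hence $c=p_0\psi$ for a continuous $p_0\colon K_0\to S^2$, and $q_0p_0\simeq p_0L$. Let $p$ be a smooth map within distance $1/2$ of $p_0$ on $K_0$. The map $c$ preserves longitude and is monotone in latitude, so there is a diffeomorphism $b$ within distance $1/2$ of it.
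\end{proof}

Put
\[
 K=\{(z,w):w\in K_0,\ \dist(z,p(w))\le1\},\qquad Z=\{(b(z),\psi(z)):z\in S^2\}\subset K .
\]
On $K$ the maps $p(Lw)$, $q_0(p(w))$ and $q_0(z)$ are homotopic. The first is smooth near $K$. By Borsuk's homotopy extension theorem and smooth approximation, there is a $C^\infty$ map $\Gamma\colon S^2\times W\to S^2$ that equals $p(Lw)$ on $K$ and is homotopic to $(z,w)\mapsto z^2$. Let
\[
 G(z,w)=(\Gamma(z,w),Lw).
\]
Then $G(K)\subset K$. By Lemma~\ref{lem:signal}(ii), every orbit in $K$ converges to one of two fixed points.

\begin{lem}\label{lem:loop}
There are maps $G_s\colon S^2\times W\to S^2\times W$, $s\in\RR/8\ZZ$, jointly of class $C^r$ and with uniformly bounded images, such that
\begin{itemize}
\item[(i)] $G_s(S^2\times W)\subset Z$ for $s\in[1,2]$;
\item[(ii)] $G_s(Z)\subset K$ for $s\in[2,3]$;
\item[(iii)] $G_s=G$ for $s\in[3,8]$.
\end{itemize}
\end{lem}
\begin{proof}
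Define
\[
 G'(bz,w)=(bq_0z,\psi q_0z),\qquad G''(bz,w)=G(bz,\psi z)=(p\psi q_1z,\psi q_1z).
\]
The first components of $G$ and $G'$ are smooth and have degree two, so they are smoothly homotopic. Join the second components linearly. Use this homotopy on $[0,1]$, and put $G_s=G'$ on $[1,2]$.

On $[2,3]$ use three homotopies in turn. First move the first component of $G'$ along the shortest geodesic from $bq_0z$ to $p\psi q_0z$. Then pass to $G''$ through $(p\psi q_\mu z,\psi q_\mu z)$. These two homotopies take values in $K$. Finally pass from $G''$ to $G$ through
\[
 (bz,w)\longmapsto G\bigl(bz,(1-\mu)\psi z+\mu w\bigr).
\]
These maps agree with $G$ on $Z$. All the homotopies are of class $C^r$ by Lemma~\ref{lem:signal}(i). Reparametrize them to be stationary near their endpoints.
\end{proof}

\begin{prop}\label{prop:finite}
There is a $C^r$ self-map of $S^2\times S^5\times S^1$ with zero entropy that acts on $H_2\cong\ZZ$ as multiplication by $2$.
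\end{prop}
\begin{proof}
Let $e\colon S^2\times W\to[0,1]$ be smooth with zero set $K$. Let $\beta\colon\RR/8\ZZ\to[0,1]$ be smooth, equal to $1$ on $[0,4]$, zero only at $6$, and such that $s+\beta(s)\le6$ for $s\in[0,6]$. With a clock of the same form as in \cite{OA}, put
\[
 v(y,s)=\beta(s)+(1-\beta(s))e(y),\qquad f(y,s)=\bigl(G_s(y),s+v(y,s)\bigr).
\]
The image lies in $S^2\times B\times\RR/8\ZZ$ for a closed ball $B\subset W$. Regard $W=\RR^5$ as a subset of $S^5$, and precompose in this factor with a smooth map $S^5\to W$ that is the identity on $B$. This gives a $C^r$ self-map of the closed manifold with the same invariant measures as $f$. It acts on $H_2$ by $2$, since the first component of each $G_s$ has degree two.

Follow an orbit whose lifted clock starts in $[0,8)$. The clock advances by $v\in[0,1]$ at each step. If it ever reaches $9$, it first does so in $[9,10)$. By Lemma~\ref{lem:loop}, the next state lies in $Z\times[10,11)$, and the one after it in $K\times[11,12)$. From then on the orbit stays in $K\times[11,14]$. So the sum of $v$ along any orbit is at most $14$. Hence $\int v=0$ for every invariant probability measure, and each such measure is carried by $K\times\{6\}$. On this set every orbit converges to one of two fixed points. Thus the entropy is zero.
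\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}
Approximations exist by \cite[Theorem 5.10]{BMMP}. For $f\in a_{\delta/2}(F)$, Proposition~\ref{prop:transfer} gives (i) and a pointed system with module $V$ and entropy $h(f|\Inv(N,f))$. Its trajectories avoiding $*$ are trajectories of $f$ in $N$ with the same itineraries. Now (ii) and (iii) follow from Propositions~\ref{prop:words} and~\ref{prop:one}, and (iv) follows from Proposition~\ref{prop:smooth}.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Put $\lambda=e^{\hh_r(V)+\eta}$. Consider degree zero first. If $V$ comes from a cubical model, it is the module of a pointed system by Proposition~\ref{prop:transfer}. Then $V^0$ has a basis indexed by the components that do not contain $*$, and each of these lies in one piece. In this basis $\varphi^*$ is a labelled $0$--$1$ matrix $B^0$ with at most one $1$ in each row. Being nonnegative, it is $m$-subordinate to $V^0$. If $V^0=0$, take the empty matrix.

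Let $r=\infty$. For each $q\ge1$ with $V^q\ne0$, apply Theorem~\ref{thm:algebra} to $V^q$, $\lambda$ and $m$ to obtain $B^q$. Propositions~\ref{prop:horse} and~\ref{prop:data} then give a sample and a $C^\infty$ selector satisfying (i) and (ii).

Let $r=0$. Since $\lambda>\rho_1(V^1)$, Theorem~\ref{thm:algebra} and Proposition~\ref{prop:horse} give a pointed system with module equivalent to $V^0\oplus V^1$ and entropy at most $\log\lambda$. Since $\lambda>\rho_0(V)$, there is $m'\ge m$ with $\#\cL_{m'}(V)\le\lambda^{m'}$. Apply Proposition~\ref{prop:tree} to $\bigoplus_{q\ge2}V^q$ and $m'$. The wedge $(Y,\varphi)$ of the two systems has module equivalent to $V$ and entropy at most $\log\lambda$. The words of length $m$ in the itineraries of its full trajectories avoiding $*$ lie in $\cL_m(V)$. Embed $Y$ in some $\RR^d$ with $*=0$, and let $f$ be a neighborhood retraction followed by $\varphi$. Proposition~\ref{prop:data} gives (i) and (ii).

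By Lemma~\ref{lem:inv} and Theorem~\ref{thm:lower}, every map in the infimum has entropy at least $\hh_r(V)$ on $\Inv(N,f)$ and realizes all of $\Sigma_V$. Letting $\eta\to0$ in (i) gives the value of the infimum. A sequence outside $\Sigma_V$ contains a word $w$ with $g_w=0$, and it is excluded by (ii) with $m=|w|$.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}
The first assertion is Proposition~\ref{prop:finite}. Embed that manifold $M$ smoothly in $\RR^d$, and let $X=K_{\delta_0}(M)$ lie in a tubular neighborhood. Let $f\colon X\to M$ be the tubular projection followed by the map of the proposition. Then $f$ is of class $C^r$ and $h(f)=0$. Lemma~\ref{lem:sample} gives a sunflower enclosure $F$ with selector $f$. Take $n=1$, $N=X$ and $P=(X,\emptyset)$, so that the index map is $f^*$. The restriction $H^2(X)\to H^2(M)$ is onto and intertwines $f^*$ with multiplication by $2$. Hence $\hh_\infty(V)\ge\log2$.\qed

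\end{document}
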